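\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\mult}{mult}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}

\title{Jacobians of linear systems and the Waring Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
A Waring decomposition of a form $f$ of degree $d$ in $n+1$ variables
is an expression $f=a_1^d+\dots+a_s^d$ with the $a_i$ linear. When the
general form has only one such expression, it can serve as a canonical
form. Three instances are classical, see \cite{RS} for the sources:
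\begin{itemize}
\item binary forms of degree $2s-1$ (Sylvester);
\item quaternary cubics, with $s=5$ (Sylvester);
\item ternary quintics, with $s=7$ (Hilbert, Richmond, Palatini).
\end{itemize}

Mella showed in \cite{Me1} that there is no other instance with
$d>n>1$. He then went past this range under an arithmetic hypothesis.

\begin{Th}[\cite{Me2}]\label{th:mella}
If $d\geq5$, $n\geq3$ and $n$ divides $\binom{n+d}{n-1}$, the general
form of degree $d$ in $n+1$ variables does not have a unique Waring
decomposition.
\end{Th}

Later Galuppi and Mella \cite{GM} proved that the classical list is
complete. This note gives a short proof of Theorem~\ref{th:mella}. It
makes no use of the arithmetic hypothesis, so it yields the following
part of the theorem of \cite{GM}.

\begin{Th}\label{th:main}
Let $d\geq5$, $n\geq3$ and $s\geq1$. The general form of degree $d$ in
$n+1$ variables has either no Waring decomposition with $s$ summands,
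or more than one.
\end{Th}

The starting point is that of \cite{Me1}, \cite{Me2} and \cite{GM}.
Uniqueness forces the hypersurfaces of degree $d$ singular at $l=s-1$
general points to define a birational map $\chi$ of $\P^n$. To exclude
this, \cite{Me2} determines the base scheme near the $l$ points by
induction, estimates the degree of an auxiliary variety, and relies on
\cite{Me1} for $n\leq4$. In \cite{GM} some double points collide into
a triple point, new interpolation problems are solved by induction,
and the sectional genus is bounded from below.

Here we count the factors of the Jacobian of $\chi$ instead. Each of
the $l$ points is blown up by $\chi$ to a hypersurface. If $\chi$ is
birational, the Jacobian must then have at least $l$ irreducible
factors. But its degree is only $(n+1)(d-1)$, while
$l+1=\binom{n+d}{n}/(n+1)$. This settles everything except
$(n,d)=(3,5),(3,6)$, and the multiplicity of the Jacobian at the
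points takes care of these two.

The argument has no induction. It does not need to know the base
locus, the singularities of a general member, or the curve sections of
the linear system. Beyond textbook facts, the only result quoted
without proof is the Alexander--Hirschowitz theorem, on which the
earlier proofs also rest.

Section~\ref{sec:not} fixes the notation and reproves two known tools.
Section~\ref{sec:jac} shows that the points are blown up, carries out
the count, and deduces Theorem~\ref{th:main}.

\section{Notations and preliminaries}\label{sec:not}

The ground field is $\C$. Let $V$ be the space of linear forms in
$n+1$ variables, $S^dV$ the space of forms of degree $d$, and $\P^n$
the space of lines in $V$. In a decomposition $f=\sum a_i^d$ the $a_i$
are nonzero and pairwise non proportional. Two decompositions are
equal if they have the same summands $a_i^d$ up to order.

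A polynomial is \emph{singular} at a point if it vanishes there with
its first derivatives. For a finite set $P\subset\P^n$, let $G_m(P)$
be the vector space of homogeneous polynomials of degree $m$ on $V$
that are singular at all points of $P$. On an affine chart we view
them as polynomials of degree at most $m$. Put $N_m=\binom{n+m}{n}$.

\begin{theorem}[\cite{AH2}, see also \cite{BO}]\label{th:AH}
Let $m\geq3$ and let $P$ consist of $k$ general points of $\P^n$. Then
$$\dim G_m(P)=\max\{0,\,N_m-(n+1)k\},$$
except for $(n,m,k)=(2,4,5),(3,4,9),(4,3,7),(4,4,14)$. In these four
cases $(n+1)k\geq N_m$ and $\dim G_m(P)=1$.
\end{theorem}

\begin{definition}\label{def:jac}
Suppose that $\dim G_d(P)=n+1$, and fix a basis $F_0,\dots,F_n$. Set
$$\chi=[F_0:\dots:F_n],\qquad
J=\det\Bigl(\frac{\partial F_i}{\partial x_j}\Bigr),\qquad
U=\{J\neq0\}\subset\P^n.$$
The \emph{Jacobian} $J$ is either zero or homogeneous of degree
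$\delta:=(n+1)(d-1)$.
\end{definition}

A point lies in $U$ exactly when no nonzero element of $G_d(P)$ is
singular there. In particular $P\cap U=\emptyset$. By Euler's formula
$\chi$ is regular and \'etale on $U$.

\begin{definition}\label{def:blow}
In the same setting take $p\in P$ and affine coordinates centred at
$p$. Let $q_i$ be the quadratic term of $F_i$, and
$q=(q_0,\dots,q_n):\C^n\to\C^{n+1}$. We say that $\chi$ \emph{blows
up} $p$ if the differential $dq_v$ has rank $n$ for some $v\in\C^n$.
\end{definition}

In that case the image of $q$ is a cone of dimension $n$, so the
points $[q(v)]$ are dense in an irreducible hypersurface of $\P^n$.
The annihilator of the image of $dq_v$ is identified with
\begin{equation}\label{eq:K}
\{F\in G_d(P)\ :\ \partial_vF\text{ is singular at }p\}.
\end{equation}
Hence $\chi$ blows up $p$ as soon as this space has dimension at most
$1$ for some $v$.

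The first tool links uniqueness to $\chi$. It is a form of
\cite[Theorem 2.1]{Me1}, see also \cite{CMR} and \cite{CR}. We derive
it from the implicit function theorem.

\begin{proposition}\label{pro:bridge}
Let $N_d=(n+1)(l+1)$, and let $P=\{[a_1],\dots,[a_l]\}$ satisfy
$\dim G_d(P)=n+1$. If the general element of $S^dV$ has exactly one
decomposition with $l+1$ summands, then $\chi$ is injective on $U$.
\end{proposition}

\begin{proof}
A homogeneous polynomial $F$ of degree $d$ on $V$ is the same thing as
a linear functional on $S^dV$, by the rule $z^d\mapsto F(z)$.
Differentiating, we see that $F$ is singular at $[z]$ if and only if
the functional kills $z^{d-1}V$. So $G_d(P)$ is the annihilator of
$T=\sum a_i^{d-1}V$, and $T+z^{d-1}V=S^dV$ whenever $[z]\in U$.

Suppose that two distinct points $[z_1],[z_2]\in U$ have the same
image. After rescaling $z_2$ we get $z_1^d-z_2^d\in T$. Consider the
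maps $\Psi_t:V^l\times V\to S^dV$,
$$\Psi_t(u,z)=\sum_{i=1}^l\frac{(a_i+tu_i)^d-a_i^d}{t}+z^d.$$
They are polynomial in $t$, with
$\Psi_0(u,z)=d\sum a_i^{d-1}u_i+z^d$. Hence there is $u'$ such that
$\Psi_0(0,z_1)=\Psi_0(u',z_2)=z_1^d$. The differential of $\Psi_0$ at
$(u,z)$ has image $T+z^{d-1}V$, and source and target have dimension
$N_d$. So it is invertible at both points.

Fix a small $t\neq0$. By the implicit function theorem, for every $g$
near $z_1^d$ the equation $\Psi_t(u,z)=g$ has one solution near
$(0,z_1)$ and one near $(u',z_2)$. Each gives a decomposition
$$\sum a_i^d+tg=\sum(a_i+tu_i)^d+(t^{1/d}z)^d.$$
The linear forms of the first define points close to
$P\cup\{[z_1]\}$, and those of the second define points close to
$P\cup\{[z_2]\}$. Thus the two decompositions differ. As $g$ varies,
the left hand side fills a Euclidean open subset of $S^dV$. Such a set
is Zariski dense, which contradicts the hypothesis.
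\end{proof}

The second tool is a special case of the differential Horace lemma of
Alexander and Hirschowitz \cite{AH1}. Use coordinates
$(y,x)\in\C^{n-1}\times\C$ on $\C^n$, and identify the hyperplane
$H=\{x=0\}$ with $\C^{n-1}$. For $B\subset H$ put
$B_t=\{(b,t):b\in B\}$.

\begin{lemma}\label{le:horace}
Let $A,B\subset H$ be finite sets such that no nonzero polynomial of
degree at most $d$ on $H$ is singular on $A$ and zero on $B$. Let
$t\neq0$ run through a sequence tending to $0$. Let $F_t$ be
polynomials of degree at most $d$ on $\C^n$, singular on $A\cup B_t$
and converging to $F$. Then $F=xR$, where $R|_H$ is singular on $B$.
\end{lemma}

\begin{proof}
Write $F_t=g_t(y)+xR_t(y,x)$, so that $g_t$ is singular on $A$. For
$b\in B$ the polynomial $F_t(b,x)$ has bounded coefficients and a
double root at $x=t$. Therefore $g_t(b)=F_t(b,0)=O(t^2)$. Evaluation
on $B$ is injective on the polynomials of degree at most $d$ singular
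on $A$, so all coefficients of $g_t$ are $O(t^2)$. It follows that
$F=xR$ with $R=\lim R_t$. Moreover the polynomials in $y$
$$F_t(y,t)/t=g_t(y)/t+R_t(y,t)$$
are singular on $B$ and converge to $R(y,0)$.
\end{proof}

\section{Jacobians of linear systems}\label{sec:jac}

We begin by showing, with a single specialization, that the assigned
points are blown up.

\begin{theorem}\label{th:blow}
Let $d\geq5$, $n\geq3$ and $N_d=(n+1)(l+1)$. Let $P$ consist of $l$
general points. Then $\dim G_d(P)=n+1$, the Jacobian is not zero, and
$\chi$ blows up every point of $P$.
\end{theorem}

\begin{proof}
The first two assertions are Theorem~\ref{th:AH} for $l$ and for $l+1$
points.

For any $P=(p_1,\dots,p_l)\in(\C^n)^l$, let $K(P)$ be the space of
those $F\in G_d(P)$ such that $\partial F/\partial x$ is singular at
$p_1$. It is the kernel of a matrix depending polynomially on $P$, so
the condition $\dim K(P)\leq1$ is Zariski open. By \eqref{eq:K}, and
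since the points can be permuted, it suffices to find one $P$ that
satisfies it.

Define integers $h,e,k$ by
$$N_d-N_{d-1}=\binom{n+d-1}{n-1}=nh+e,\qquad 0\leq e<n,\qquad
k=l-h-e.$$
Then
\begin{equation}\label{eq:count}
(n+1)(k+e+1)=N_d-(n+1)h=N_{d-1}+e-h.
\end{equation}

\begin{claim}\label{cl:num}
We have $h>e$ and $(n+1)k\geq N_{d-2}$.
\end{claim}

\begin{proof}[Proof of the claim]
Since $\binom{n+d-1}{n-1}\geq\binom{n+2}{3}\geq n^2$, we have
$h\geq n>e$. Put $M=N_{d-1}-N_{d-2}=\binom{n+d-2}{n-1}$, so that
$h\leq M(n+d-1)/(nd)$. By \eqref{eq:count},
$$(n+1)k-N_{d-2}=M-h-(ne+n+1)\geq\mu(n,d)-(n^2+1),$$
where $\mu(n,d)=M(n-1)(d-1)/(nd)$ increases with $d$. For $n\geq4$,
$$\mu(n,5)=\frac{(n+2)(n+3)(n^2-1)}{30}\geq\frac75(n^2-1)\geq n^2+1.$$
For $n=3$ we have $\mu(3,6)=35/3>10$. In the remaining case
$(n,d)=(3,5)$ we have $(h,e,k)=(7,0,6)$ and $4k=24\geq20=N_3$.
\end{proof}

Choose general sets $A\subset H$ of $h$ points, $B\subset H$ of $e$
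points, and $C\subset\C^n$ of $k$ points. Let $p_1$ be a point of $A$.
By Theorem~\ref{th:AH} on $H$, the polynomials of degree at most $d$
on $H$ singular on $A$ form a space of dimension $e$. Only its zero
element vanishes at the $e$ general points of $B$. So $A$ and $B$
satisfy the hypothesis of Lemma~\ref{le:horace}.

Let $L$ be the space of polynomials $R$ of degree at most $d-1$ such
that
$$R\text{ is singular on }C\cup\{p_1\},\qquad
R|_H\text{ is singular on }B.$$
Any $e+1\leq n$ points lie on a hyperplane. Hence, up to a
projectivity, $C\cup B\cup\{p_1\}$ is a general set of $k+e+1$ points
of $\P^n$. By \eqref{eq:count} and Claim~\ref{cl:num}, being singular
on this set amounts to $N_{d-1}+e-h<N_{d-1}$ linear conditions. They
are independent by Theorem~\ref{th:AH}. The space $L$ is defined by
the same conditions, with the $e$ conditions
$\partial R/\partial x=0$ on $B$ left out. Thus $\dim L=h$.

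An element of $L$ that vanishes on $H$ lies in $x\,G_{d-2}(C)$. This
space has dimension at most $1$, by Claim~\ref{cl:num} and
Theorem~\ref{th:AH}. So a general point of $H$ imposes a nontrivial
condition on any given subspace of $L$ of dimension at least $2$. The
$h-1$ general points of $A\setminus\{p_1\}$ play no part in the
definition of $L$. Imposing them one at a time, we find that
$$L'=\{R\in L\ :\ R\text{ vanishes on }A\}$$
has dimension $1$.

Now let $P_t=A\cup B_t\cup C$, and suppose that $\dim K(P_t)\geq2$ for
all $t\neq0$. Fix a Hermitian product and pick an orthonormal pair in
each $K(P_t)$. Along some sequence $t\to0$ these pairs converge to an
orthonormal pair. Let $F$ be either member of it. By
Lemma~\ref{le:horace}, $F=xR$ with $R|_H$ singular on $B$. Since $F$
is singular on $C\cup A$, the polynomial $R$ is singular on $C$ and
vanishes on $A$. Finally, at $p_1$ we have
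$$0=\frac{\partial^2F}{\partial y_i\partial x}
=\frac{\partial R}{\partial y_i},\qquad
0=\frac{\partial^2F}{\partial x^2}=2\frac{\partial R}{\partial x},$$
so $R$ is singular at $p_1$. Hence both members of the pair lie in the
one dimensional space $xL'$, which is absurd. Therefore
$\dim K(P_t)\leq1$ for some $t$.
\end{proof}

\begin{remark}
By Terracini's lemma, the last assertion of Theorem~\ref{th:blow} says
that the join of $l-1$ copies of the Veronese variety with its
tangential variety is a hypersurface. The dimensions of joins of this
kind were studied by Ballico and Bernardi \cite{BB}. Their results are
not used here.
\end{remark}

Next we show that a birational map cannot blow up many points. The
first half of the proof adapts the standard argument that a Cremona
transformation and its inverse contract equally many hypersurfaces.

\begin{theorem}\label{th:count}
Let $P=\{p_1,\dots,p_l\}$ be a set of $l>n$ points, no $n+1$ of them
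on a hyperplane, with $\dim G_d(P)=n+1$ and $J\neq0$. If $\chi$ is
injective on $U$ and blows up every point of $P$, then
$l\leq\delta-4$.
\end{theorem}

\begin{proof}
Being \'etale and injective, $\chi$ maps $U$ isomorphically onto an
open subset of $\P^n$. In particular $F_0,\dots,F_n$ are algebraically
independent. The inverse rational map
$\psi:\P^n\dashrightarrow\P^n$ is regular outside a closed set of
codimension at least $2$.

Fix $i$, take coordinates centred at $p_i$ and $q$ as in
Definition~\ref{def:blow}, and let $D_i$ be the irreducible
hypersurface swept out by the points $[q(v)]$. For general $v$ the map
$\psi$ is regular at $[q(v)]$, and $tv\in U$ for small $t\neq0$. Since
$\chi(tv)=[q(v)+O(t)]$, we get
$$\psi([q(v)])=\lim_{t\to0}\psi(\chi(tv))=p_i.$$
So $\psi$ contracts $D_i$ to $p_i$, and $D_1,\dots,D_l$ are distinct.
They do not meet $\chi(U)$, because $\psi$ is regular on $\chi(U)$
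with values in $U$, while $p_i\notin U$.

Let $Q_i$ be an irreducible equation of $D_i$. The polynomial
$Q_i(F_0,\dots,F_n)$ has no zero on $U$, so it is a constant times a
product of powers of irreducible factors of $J$. If $J$ had fewer than
$l$ distinct factors, the $l$ vectors of exponents would be linearly
dependent. Then $\prod Q_i(F_0,\dots,F_n)^{m_i}$ would be constant for
some integers $m_i$, not all zero. By algebraic independence
$\prod Q_i^{m_i}$ would be constant too, against unique factorization.
Hence
$$J=J_1\cdots J_c\quad\text{with}\quad c\geq l,$$
where the $J_j$ are irreducible and repetitions are allowed.

This already gives $l\leq\delta$. To improve the bound, choose
coordinates with $p_i=[1:0:\dots:0]$, set $x_0=1$, and let
$\mathbf F$ be the column $(F_0,\dots,F_n)$. By Euler's formula and
column operations, $J$ is a constant multiple of
$$\det\Bigl(\mathbf F-\tfrac12\sum_{j=1}^nx_j\partial_j\mathbf F,\
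\partial_1\mathbf F,\ \dots,\ \partial_n\mathbf F\Bigr).$$
The quadratic terms cancel in the first column, so it vanishes to
order at least $3$ at $p_i$. The other $n$ columns vanish at $p_i$.
Thus $\mult_{p_i}J\geq n+3$.

The points where $J_j$ has multiplicity $\deg J_j$ form a proper
linear subspace $\Lambda_j\subset\{J_j=0\}$, possibly empty, cut out
by the derivatives of order $\deg J_j-1$. It contains at most $n$
points of $P$. Therefore
$$l(l-n)\leq c(l-n)\leq
\sum_{j=1}^c\sum_{i=1}^l\bigl(\deg J_j-\mult_{p_i}J_j\bigr)
\leq l(\delta-n-3),$$
that is, $l\leq\delta-3$. If $l=\delta-3$, equality holds throughout.
Then $c=l$, and each $\Lambda_j$ contains $n$ points of $P$, so it is
a hyperplane. This makes every $J_j$ linear and gives $\delta=c=l$, a
contradiction.
\end{proof}

The main theorem now reduces to comparing $l$ with $\delta$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
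The forms with exactly one decomposition with $s$ summands make up a
constructible set. So, if the theorem fails, the general form belongs
to this set. The map $(a_1,\dots,a_s)\mapsto\sum a_i^d$, defined on
the open set of nonzero and pairwise non proportional $a_i$, is then
dominant with finite general fibre. Hence $(n+1)s=N_d$. Put $l=s-1$.

We check that $l\geq\delta-3$. For $(n,d)=(3,5)$ we have $l=13$ and
$\delta=16$. For the other pairs write $(l+1)/\delta=\rho(n,d)$, where
$$\rho(n,d)=\frac{\binom{n+d}{n}}{(n+1)^2(d-1)}.$$
For $n\geq3$ and $d\geq5$,
$$\frac{\rho(n,d+1)}{\rho(n,d)}=\frac{(n+d+1)(d-1)}{d(d+1)}>1,\qquad
\frac{\rho(n+1,d)}{\rho(n,d)}=\frac{(n+d+1)(n+1)}{(n+2)^2}>1.$$
Since $\rho(3,6)=84/80$ and $\rho(4,5)=126/100$, we get $l+1>\delta$
for all these pairs.

So $l\geq\delta-3>n$ in every case. Let $P$ consist of $l$ general
points. By Theorem~\ref{th:blow} and Proposition~\ref{pro:bridge}, the
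hypotheses of Theorem~\ref{th:count} hold. Hence $l\leq\delta-4$, a
contradiction.
\end{proof}

\begin{remark}
The factors counted above can be seen in the two sporadic canonical
forms. For ternary quintics $l=6$ and $\delta=12$, and $J$ is the
product of the six conics through five of the points. For quaternary
cubics $P$ is the set of coordinate points, $\chi$ is the standard
cubic involution of $\P^3$, and $J$ is a constant multiple of
$(x_0x_1x_2x_3)^2$. Here $l=4=\delta-4$, so Sylvester's pentahedron
attains the bound of Theorem~\ref{th:count}.
\end{remark}

\end{document}
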